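\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{conv}[theorem]{Convention}

\newcommand{\cS}{\mathcal S}
\newcommand{\str}{\mathrm{str}}
\newcommand{\fer}{\mathrm{fer}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\ord}{ord}

\title[Amplitudes of $c\le 1$ strings]{Higher genus amplitudes of $c\le 1$ strings\\ on a line and on a circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Collier, Eberhardt and Rodriguez expressed the amplitudes of the $c=1$ string as sums over stable graphs of integrals on moduli spaces of curves. We study these sums with two further parameters: a background charge, which lowers the central charge to $c\le 1$, and an integer $r$, which closes the target into a circle. In the first Brillouin zone, we prove that they are equal to explicit free fermion correlators, in every genus and for any number of points. This gives closed all-genus formulas for $c<1$. For $c=1$ and finite $r$, we obtain the thermal amplitudes of matrix quantum mechanics and the Gross--Klebanov free energy. We also show that the normalized $c=1$ amplitudes are polynomials in $r$ whose constant terms are double Hurwitz numbers.
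\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two-dimensional string theory couples Liouville theory with parameter $0<b\le 1$ to a free boson of central charge $c=1-6(b-b^{-1})^2$. The boson takes values in a line or in a circle, and it carries a background charge when $b\ne1$. The amplitudes are integrals of transcendental functions over the moduli space $M_{g,n}$ and can rarely be computed from this definition.

We consider two algebraic models for the amplitudes. One comes from intersection theory on $\overline M_{g,n}$ and the other from free fermions.

\begin{conv}
We write
\[
\beta=b^2\in(0,1],\qquad \delta=1-\beta,\qquad \chi=2g-2+n,\qquad \cS(t)=\frac{\sinh(t/2)}{t/2},
\]
and always assume $\chi>0$. The symbol $(\alpha)_j=\alpha(\alpha-1)\cdots(\alpha-j+1)$ is the falling factorial, and $[t^j]$ extracts a coefficient. For $r\in\mathbb Z_{>0}$, we put $R=r/2$ and $\Lambda_r=R^{-1}\mathbb Z$. The number $R$ is the radius of the circle in units of the self-dual radius. The line is the case $r=\infty$, with $R^{-1}=0$ and $\Lambda_\infty=\mathbb R$. We always assume $\delta\in\Lambda_r$.
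\end{conv}

\subsection{String Amplitudes}

Let $q_1,\ldots,q_n\in\Lambda_r$ be momenta with $\sum_i q_i+\delta\chi\in2\mathbb Z$. Let $\Gamma$ be a stable graph of genus $g$ with $n$ legs. For a vertex $v$ of genus $g(v)$ and valence $n(v)$, put $\chi(v)=2g(v)-2+n(v)$. A \emph{weighting} of $\Gamma$ assigns an element $k(h)\in\Lambda_r/2\mathbb Z$ to each half-edge $h$, such that
\begin{itemize}
\item the $i$-th leg has weight $q_i$;
\item $k(h)+k(h')=0$ for each edge $(h,h')$;
\item the weights at each vertex $v$ add up to $-\delta\chi(v)$.
\end{itemize}
The weightings form a torsor $W_\Gamma$ under the compact group $H_1(\Gamma,\Lambda_r/2\mathbb Z)$. Let $dk$ be its invariant probability measure. Set
\begin{align*}
V&=\exp\Big(-\frac{1+\beta^2}{2}\kappa_1-\sum_{j\ge1}\frac{(2\beta)^{2j}B_{2j}}{2j\,(2j)!}\kappa_{2j}\Big),\\
P(k,z)&=-\sum_{d\ge0}\frac{2^{d+1}B_{2d+2}(\{k/2\})}{(d+1)!}\,z^d .
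\end{align*}
Here $\kappa_j$ are the Arbarello--Cornalba classes, $B_j$ and $B_j(\cdot)$ are the Bernoulli numbers and polynomials, and $\{\cdot\}$ is the fractional part. The \emph{string amplitude} is
\begin{equation}\label{def-string}
\langle q_1,\ldots,q_n\rangle^{\str}_{g,r}:=\sum_\Gamma\frac1{|\Aut\Gamma|}\int_{W_\Gamma}dk\int_{\overline M_\Gamma}\prod_vV\prod_{i=1}^ne^{q_i^2\psi_i/2}\prod_{(h,h')}P\big(k(h),\psi_h+\psi_{h'}\big),
\end{equation}
where $\overline M_\Gamma=\prod_v\overline M_{g(v),n(v)}$.

For $r=\infty$, these Feynman rules are due to Collier--Eberhardt--Rodriguez \cite{CER}, who concentrate on $b=1$. They arise as a resonance residue of the amplitudes of the complex Liouville string \cite{CEMR}; see \cite[(2.6), (2.10)]{CER}. Our $q_i$ is their $2bp_i$, and we have dropped an overall factor depending on $g$, $n$ and $b$. In position space the vertices of $\Gamma$ sit on the lattice $\mathbb Z$, and taking $r$ finite replaces this lattice by $\mathbb Z/r$. A discretization related to $r$-spin curves appears in \cite[Section 2.8]{CER}. Feynman rules for strings on discrete targets go back to \cite{Kostov}, \cite{HK}. For finite $r$, the weightings are those of Pixton's formula for the twisted double ramification cycle \cite{JPPZ}.

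\subsection{Fermionic Amplitudes}\label{sec-fermion}

Suppose now that $n\ge1$ and
\begin{equation}\label{conservation}
\sum_{i=1}^nq_i+\delta\chi=0,\qquad q_1,\ldots,q_m>0,\qquad q_{m+1},\ldots,q_n<0 .
\end{equation}
Then $0\le m<n$. We write $\alpha_i=-q_i$ for $i>m$.

Consider the following operators on the monomials $w^\nu$, $\nu\in\mathbb R$:
\[
Xw^\nu=w^{\nu-1}+\hbar\Big(\nu-\frac\beta2\Big)w^{\nu-\beta},\qquad Yw^\nu=\frac1\beta w^{\nu+\beta}.
\]
They satisfy $[X,Y]=\hbar$. We check in Section \ref{sec-operators} that, for $\alpha\in\mathbb Z_{\ge0}$,
\begin{equation}\label{power}
X^\alpha w^\nu=\sum_{j\ge0}\hbar^j(\alpha)_j\,[t^j]\left(\frac{\cS(\delta t)^{\alpha-j}}{\cS(\beta t)^{\alpha+1}}\,e^{t(\nu-(\alpha-\delta j)/2)}\right)w^{\nu-\alpha+\delta j}.
\end{equation}
This formula defines $X^\alpha$ for all real $\alpha$.

Take fermions with one-particle states $w^\nu$, where $\nu\in R^{-1}(\mathbb Z+\frac12)$, and fill the negative levels. The fermionic amplitude is the coefficient of $\hbar^\chi$ in the connected vacuum expectation of the fermion bilinears of $X^{\alpha_n},\ldots,X^{\alpha_{m+1}},w^{q_m},\ldots,w^{q_1}$, divided by $R$. We write out Wick's theorem and use the result as the definition, since it also makes sense for $r=\infty$.

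Let $n\ge2$ and let $\lambda\in\mathbb R^n$ have sum zero. For a permutation $\pi$ of $\{1,\ldots,n\}$ with $\pi_1=1$, put $\pi_{n+1}=1$ and
\[
\nu_k=\nu-\lambda_{\pi_1}-\cdots-\lambda_{\pi_k},\qquad 0\le k\le n.
\]
Let $I_\pi$ be the set of $\nu\in\mathbb R$ such that $\nu_k$ has the sign of $\pi_{k+1}-\pi_k$ for $1\le k\le n$. It is a bounded interval, possibly empty. Let $\des(\pi)$ be the number of $1\le k\le n$ with $\pi_{k+1}<\pi_k$. Define
\[
G(\lambda;t)=\sum_\pi(-1)^{\des(\pi)-1}\int_{I_\pi}\exp\Big(\sum_{k=1}^nt_{\pi_k}\frac{\nu_{k-1}+\nu_k}2\Big)d\nu .
\]
For $n=1$, put $G(0;t)=1/t$. The \emph{fermionic amplitude} is
\begin{equation}\label{def-fermion}
\langle q_1,\ldots,q_n\rangle^{\fer}_{g,r}:=\sum_j\,[t_1^{j_1}\cdots t_n^{j_n}]\left(\frac{G(-q-\delta j;\,t)}{\cS\big((t_1+\cdots+t_n)/R\big)}\prod_{i>m}(\alpha_i)_{j_i}\frac{\cS(\delta t_i)^{\alpha_i-j_i}}{\cS(\beta t_i)^{\alpha_i+1}}\right).
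\end{equation}
The sum runs over $j\in\mathbb Z_{\ge0}^n$ with $j_1=\cdots=j_m=0$ and $\sum_ij_i=\chi$.

When $\beta=1$, the series \eqref{power} is the asymptotic expansion of
\[
\hbar^\alpha\,\frac{\Gamma(\hbar^{-1}+\nu+\frac12)}{\Gamma(\hbar^{-1}+\nu-\alpha+\frac12)}\,w^{\nu-\alpha}.
\]
With $\hbar^{-1}=-i\mu$, this is a ratio of two perturbative reflection coefficients of the inverted harmonic oscillator. Up to the normalization of the legs, \eqref{def-fermion} is then the genus $g$ amplitude of matrix quantum mechanics. It was found by Moore--Plesser--Ramgoolam \cite{MPR} for the line, and by Klebanov--Lowe \cite{KL} and Dijkgraaf--Moore--Plesser \cite{DMP} for the circle.

\subsection{Relations and Questions}

The $c=1$ string is conjectured to be dual to matrix quantum mechanics. The duality predicts the scattering amplitudes on the line, the thermal amplitudes on the circle, and the thermal free energy computed by Gross--Klebanov \cite{GK}. A recent account is \cite{CWYZ}.

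In \cite{CER}, the graph sum \eqref{def-string} is compared with matrix quantum mechanics for $b=1$ and $r=\infty$. The comparison is made case by case, up to genus $5$ for the partition function and in lower genus with more points. The extension to $b\neq1$ is raised in \cite[Section 4]{CER}. For $b\ne1$, genus zero amplitudes were computed by Di Francesco--Kutasov \cite{DK}, but we are not aware of a closed formula valid in all genera. This leaves two questions.

\begin{question}\label{q-charge}
Do the string amplitudes with background charge have a free fermion description in all genera?
\end{question}

\begin{question}\label{q-radius}
Does intersection theory on $\overline M_{g,n}$ reproduce the thermal amplitudes and the thermal free energy of matrix quantum mechanics?
\end{question}

We give a positive answer to both.

\subsection{Amplitudes with Background Charge}

\begin{theorem}\label{main-theorem}
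Let $0<\beta\le1$ and $r\in\mathbb Z_{>0}\cup\{\infty\}$. Suppose that $q_1,\ldots,q_n\in\Lambda_r$ satisfy \eqref{conservation} and
\begin{equation}\label{zone}
q_1+\cdots+q_m\le1+\beta .
\end{equation}
Then, in every genus,
\begin{equation}\label{main-identity}
|q_1\cdots q_n|\;\langle q_1,\ldots,q_n\rangle^{\str}_{g,r}=2^{\chi-1}\,\langle q_1,\ldots,q_n\rangle^{\fer}_{g,r}.
\end{equation}
\end{theorem}

\begin{remark}
For $\beta=1$, condition \eqref{zone} describes the closure of the first Brillouin zone of \cite{CER}, the region from which the physical amplitudes are obtained by analytic continuation. For general $\beta$, it reads $p_1+\cdots+p_m\le(b+b^{-1})/2$. The background charge $\delta\chi$ need not be small.
\end{remark}

With a single negative momentum, the formula takes a product form.

\begin{corollary}\label{cor-product}
In Theorem \ref{main-theorem}, suppose that $m=n-1$, and put $\alpha=-q_n$. Then
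\[
\langle q_1,\ldots,q_n\rangle^{\str}_{g,r}=2^{\chi-1}(\alpha-1)_{\chi-1}\,[t^{2g}]\,\frac{\cS(\delta t)^{\alpha-\chi}\prod_{i<n}\cS(q_it)}{\cS(\beta t)^{\alpha+1}\,\cS(t/R)} .
\]
\end{corollary}

In genus zero only the falling factorial and the power of $2$ remain, in agreement with the form of the amplitudes in \cite{DK}. The factorization observed in low genus in \cite[(1.3)]{CER} thus persists with background charge and at finite radius.

\begin{example}
Let $(g,n)=(1,1)$ and $\beta<1$, so that $q_1=-\delta$. The two stable graphs give
\[
\langle-\delta\rangle^{\str}_{1,r}=\frac{\delta^2-1-\beta^2}{48}-\frac1r\sum_{a=0}^{r-1}B_2\Big(\frac ar\Big)=-\frac\beta{24}-\frac1{6r^2}.
\]
Corollary \ref{cor-product} gives $-\frac1{24}\big(\beta\delta^2+(1+\delta)\beta^2+4r^{-2}\big)$, which is the same number.

Let $(g,n)=(1,2)$, $\beta=1$, $r=\infty$ and $0<q\le2$. Three stable graphs contribute to $\langle q,-q\rangle^{\str}_{1,\infty}$, and their sum is
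\[
\Big(\frac{q^4}{48}-\frac{q^2}{12}+\frac1{18}\Big)+\frac1{60}-\frac13B_4\Big(\frac q2\Big)=\frac{(q-1)(q^2-q-1)}{12},
\]
as Corollary \ref{cor-product} requires.
\end{example}

The proof of Theorem \ref{main-theorem} has three steps. First, for fixed momenta both sides of \eqref{main-identity} are polynomials in $1/r$, so we may assume that $r$ is finite and even. Second, for even $r$ the string amplitudes are residues of the topological recursion differentials of a rational curve, and the $x$--$y$ swap formula of Alexandrov--Bychkov--Dunin-Barkowski--Kazarian--Shadrin \cite{ABDKS1}, \cite{ABDKS2} computes these differentials. Third, an energy inequality shows that under \eqref{zone} only the leading behavior of the curve at its two ends contributes. One end produces the operators $w^q$ and the other produces $X^\alpha$.

\subsection{The $c=1$ String on a Circle}

Let $\beta=1$. Theorem \ref{main-theorem} identifies the string amplitudes for finite $r$ with the thermal amplitudes at radius $R$. The remaining part of Question \ref{q-radius} concerns the amplitude without insertions.

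\begin{theorem}\label{theorem-free}
Let $\beta=1$, $g\ge2$ and $r\in\mathbb Z_{>0}\cup\{\infty\}$. Then
\begin{equation}\label{free-identity}
\langle\ \rangle^{\str}_{g,r}=-2^{2g-3}(2g-3)!\;[t^{2g}]\,\frac1{\cS(t)\,\cS(t/R)} .
\end{equation}
\end{theorem}

For finite $r$, the number $F_g(R)=2^{2-2g}\,r\,\langle\ \rangle^{\str}_{g,r}$ is therefore the genus $g$ coefficient of the free energy of \cite{GK}. The resulting expression for $R^{g-1}F_g(R)$ is invariant under the T-duality $R\mapsto1/R$, which is not visible in the graph sum. At the self-dual radius we get $F_g(1)=B_{2g}/(2g(2g-2))$, the orbifold Euler characteristic of $M_g$ \cite{HZ}.

We can also fix the integers $Rq_i$ and let $r$ vary. Let $A=(A_1,\ldots,A_n)$ be a vector of nonzero integers with sum zero, and let $d$ be the sum of its positive entries. Let $H_g(A)$ be the double Hurwitz number. It is the automorphism-weighted count of connected genus $g$ covers of $\mathbb P^1$ with $\chi$ fixed simple branch points, whose labelled ramification profiles over $0$ and $\infty$ are the positive and negative parts of $A$.

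\begin{corollary}\label{cor-hurwitz}
Let $\beta=1$. For $r\ge d$, the number
\[
r^{4g-3+n}\Big\langle\frac{2A_1}r,\ldots,\frac{2A_n}r\Big\rangle^{\str}_{g,r}
\]
is a polynomial in $r$. Its constant term is $4^{3g-3+n}H_g(A)/\chi!$.
\end{corollary}

\subsection{Further Discussions}

The operators $w^q$ and $X^\alpha$ are, up to constants, powers of the canonical pair $Y,X$. At $\hbar=0$ this pair lies on the curve $\beta X^\beta Y=1$. For $\beta=1$ this is the static Fermi surface of matrix quantum mechanics in light-cone coordinates. For $\beta<1$ it is not preserved by the time evolution $(X,Y)\mapsto(e^{-\tau}X,e^{\tau}Y)$. So Theorem \ref{main-theorem} matches the background charge with a time-dependent Fermi sea, of the kind studied in \cite{AKK}.

Our theorems are statements about the intersection numbers \eqref{def-string}. We do not prove that these numbers equal the worldsheet integrals; for the line, that identification is argued on physical grounds in \cite{CER}. We also do not treat winding modes, or the graph sums with $b>1$.

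\subsection{Plan of the Paper}

Section \ref{sec-poly} reduces both theorems to even $r$. Section \ref{sec-curve} introduces the spectral curve and proves Theorem \ref{main-theorem}. Theorem \ref{theorem-free} is proved in Section \ref{sec-free}. Section \ref{sec-clos} verifies \eqref{power} and derives the two corollaries.

\section{Polynomiality}\label{sec-poly}

The following lemma uses the Ehrhart argument by which Pixton proved polynomiality for sums over weightings \cite[Appendix A]{JPPZ}. Here we fix the momenta $q_i$ rather than the integers $Rq_i$.

\begin{lemma}\label{lemma-poly}
Fix a finite $r$ and $\delta,q_1,\ldots,q_n\in\Lambda_r$ as in \eqref{def-string}, with $n\ge0$. The function
\[
N\longmapsto\langle q_1,\ldots,q_n\rangle^{\str}_{g,Nr}
\]
is given by one polynomial in $1/N$ for all integers $N\ge1$. Its constant term is $\langle q_1,\ldots,q_n\rangle^{\str}_{g,\infty}$.
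\end{lemma}

\begin{proof}
Fix $\Gamma$, orient its edges, and let $E$ be the set of edges and $\partial$ the incidence matrix. A weighting for $Nr$ is a vector $k\in[0,2)^E\cap N^{-1}\Lambda_r^E$ such that $\partial k=c+2p$ for some integer vector $p$. Here $c_v\in\Lambda_r$ is $-\delta\chi(v)$ minus the sum of the $q_i$ at $v$. The integral over $\overline M_\Gamma$ in \eqref{def-string} is a polynomial in $k\in[0,2)^E$.

The polytope
\[
Q_p=\{k\in[0,2]^E:\ \partial k=c+2p\}
\]
is nonempty for only finitely many $p$, and it has dimension at most $h^1(\Gamma)$. Its vertices lie in $\Lambda_r^E$ because $\partial$ is totally unimodular. The set $Q_p\cap[0,2)^E$ is a disjoint union of relative interiors $Q^\circ$ of faces $Q$ of $Q_p$.

Let $\varphi$ be a homogeneous polynomial of degree $a$. By the weighted Ehrhart theorem \cite{BV}, the sum of $\varphi$ over $NQ^\circ\cap\Lambda_r^E$ is a polynomial in $N$ for all $N\ge1$, of degree at most $a+\dim Q$. To obtain the contribution to \eqref{def-string}, we divide this sum by $N^a$ and by $|W_\Gamma|=(Nr)^{h^1(\Gamma)}$. The result is a polynomial in $1/N$.

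As $N\to\infty$, the averages over weightings are Riemann sums for the integral that defines the amplitude at $r=\infty$. This identifies the constant term.
\end{proof}

\begin{proposition}\label{prop-reduction}
Theorems \ref{main-theorem} and \ref{theorem-free} follow from the case where $r$ is finite and even.
\end{proposition}

\begin{proof}
Let $r$ be finite and replace it by $Nr$. The right-hand sides of \eqref{main-identity} and \eqref{free-identity} are polynomials in $1/N$, and so are the left-hand sides by Lemma \ref{lemma-poly}. If they agree for even $N$, they agree for $N=1$ and in the limit $N\to\infty$. This covers all finite $r$, and it covers $r=\infty$ when $\beta$ and the $q_i$ are rational.

For fixed $m$, the rational points are dense in the set of $(\beta,q)$ satisfying \eqref{conservation} and \eqref{zone}. Both sides of \eqref{main-identity} are continuous on this set, because $B_{2d+2}(\{\cdot\})$ and the Taylor coefficients of $G(\,\cdot\,;t)$ are continuous.
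\end{proof}

\section{Spectral Curve}\label{sec-curve}

In this section $r=2R$ is even. Then $R\beta=R-R\delta$ is an integer and $0<R\beta\le R$. On $\mathbb P^1$ with coordinate $u$, put $w=u^R$ and $w^\lambda=u^{R\lambda}$ for $\lambda\in\Lambda_r$. We consider the spectral curve
\begin{equation}\label{curve}
x=w+w^{-1},\qquad y=\frac{w^\beta}\beta,\qquad \omega_{0,2}=\frac{du\,du'}{(u-u')^2}.
\end{equation}
The zeros of $dx$ are the $r$-th roots of unity $a$. They are simple and $dy$ does not vanish there. Let $\iota$ be the local deck involution of $x$ at $a$. The topological recursion of \cite{EO} defines symmetric differentials by
\begin{multline*}
\omega_{g,n+1}(u_0,u_I)=\sum_a\Res_{u=a}\frac{\int_u^{\iota u}\omega_{0,2}(u_0,\cdot)}{2\,(y(u)-y(\iota u))\,dx(u)}\Big(\omega_{g-1,n+2}(u,\iota u,u_I)\\
+\sum_{\substack{g_1+g_2=g\\ I_1\sqcup I_2=I}}\omega_{g_1,|I_1|+1}(u,u_{I_1})\,\omega_{g_2,|I_2|+1}(\iota u,u_{I_2})\Big),
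\end{multline*}
where $I=\{1,\ldots,n\}$ and terms containing $\omega_{0,1}$ are omitted. With this sign, the curve $(x,y)=(u^2/2,u)$ has $\omega_{0,3}=\prod_i du_i/u_i^2$. For $\chi>0$, the differential $\omega_{g,n}$ has poles only at the points $a$, with no residues.

We compute the integral
\[
\mathcal I=\oint\cdots\oint\;\prod_{i=1}^nw_i^{q_i}\;\omega_{g,n}
\]
in two ways. The symbol $\oint$ includes the factor $1/2\pi i$. The contours are counterclockwise circles with
\[
|u_1|>\cdots>|u_m|>1>|u_{m+1}|>\cdots>|u_n|,
\]
where $q_i>0$ for $i\le m$ and $q_i<0$ for $i>m$.

\subsection{String Amplitudes}

At each $a$, choose a local coordinate $\zeta$ with $\iota^*\zeta=-\zeta$. Let $\mathbb E_z$ be the formal Gaussian average of variance $z$. It sends $\zeta^{2d}$ to $(2d-1)!!\,z^d$ and odd powers to zero. Define $\gamma_a$, $c_{a,j}$ and $P_{a,a'}$ by
\begin{align*}
\mathbb E_z\Big(y\frac{dx}{d\zeta}\Big)&=\gamma_a\,z\,\exp\Big(-\sum_{j\ge1}c_{a,j}z^j\Big),\\
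P_{a,a'}(z,z')&=\mathbb E_z\mathbb E_{z'}\Big(\frac{\omega_{0,2}}{d\zeta\,d\zeta'}-\frac{\mathbf 1_{a=a'}}{(\zeta-\zeta')^2}\Big).
\end{align*}

\begin{theorem}[\cite{Eynard}, \cite{DOSS}]\label{theorem-graph}
Let $f_1,\ldots,f_n$ be holomorphic near the zeros of $dx$. Then
\begin{multline*}
\sum_{a_1,\ldots,a_n}\Res_{u_1=a_1}\cdots\Res_{u_n=a_n}\prod_if_i(u_i)\,\omega_{g,n}\\
=\sum_\Gamma\frac1{|\Aut\Gamma|}\sum_{(a_v)}\int_{\overline M_\Gamma}\prod_v\gamma_{a_v}^{-\chi(v)}e^{\sum_jc_{a_v,j}\kappa_j}\prod_i\mathbb E_{\psi_i}\Big(\frac{df_i}{d\zeta}\Big)\prod_{(h,h')}P_{a_h,a_{h'}}(\psi_h,\psi_{h'}).
\end{multline*}
The inner sum assigns a zero $a_v$ of $dx$ to each vertex $v$. The factors at legs and half-edges are computed at the zero assigned to their vertex.
\end{theorem}

The references take $x-x(a)$ proportional to $\zeta^2$. The recursion depends only on $\iota$, $y\,dx$ and $\omega_{0,2}$, so the form above follows by replacing $(x,y)$ locally with $\big(\zeta^2/2,\ y\,dx/(\zeta\,d\zeta)\big)$.

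The next proposition extends the computation of \cite[Section 3]{CER} to finite $r$ and to $\beta\le1$.

\begin{proposition}\label{prop-string}
Let $q_i\in\Lambda_r$ be nonzero, with $\sum_iq_i+\delta\chi\in2\mathbb Z$. Then
\[
\mathcal I=2^{-\chi}\,r\,|q_1\cdots q_n|\,\langle q_1,\ldots,q_n\rangle^{\str}_{g,r}.
\]
\end{proposition}

\begin{proof}
We use the coordinate $u=ae^{\zeta/R}$, in which $x=2a^R\cosh\zeta$, and apply Theorem \ref{theorem-graph} with $f_i=w^{q_i}$. Note that $\mathbb E_z(e^{c\zeta})=e^{c^2z/2}$.

\begin{itemize}
\item At a vertex, $y\,dx/d\zeta=\beta^{-1}a^{-R\delta}\big(e^{(\beta+1)\zeta}-e^{(\beta-1)\zeta}\big)$. Its average is
\[
2a^{-R\delta}\,z\,e^{(1+\beta^2)z/2}\,\cS(2\beta z).
\]
Since $\log\cS(t)=\sum_{j\ge1}B_{2j}t^{2j}/(2j\,(2j)!)$, the vertex factor is $2^{-\chi(v)}a^{R\delta\chi(v)}V$.

\item The factor of the $i$-th leg is $q_i\,a^{Rq_i}e^{q_i^2\psi_i/2}$.

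\item At an edge, $\omega_{0,2}=\sum_l(\zeta-\zeta'+\pi il)^{-2}d\zeta\,d\zeta'$, where $l$ runs over the integers with $e^{\pi il/R}=a/a'$. The term $l=0$ is the one subtracted in $P_{a,a'}$. Each other term has average
\[
\sum_{d\ge0}\frac{(2d+1)!!\,(z+z')^d}{(\pi il)^{2d+2}} .
\]
The Fourier series of the Bernoulli polynomials is
\[
\sum_{l\in\mathbb Z\setminus\{0\}}\frac{e^{-\pi ilk}}{(\pi il)^{2d+2}}=-\frac{2^{2d+2}}{(2d+2)!}B_{2d+2}(\{k/2\}).
\]
Hence
\[
P_{a,a'}(z,z')=\frac1r\sum_{k\in\Lambda_r/2\mathbb Z}(a/a')^{Rk}P(k,z+z').
\]
\end{itemize}

The sum over $a_v$ gives $r$ if the weighting condition holds at $v$, and zero otherwise. The total power of $r$ is $r^{1-h^1(\Gamma)}=r/|W_\Gamma|$. So the sum of residues equals $2^{-\chi}\,r\,q_1\cdots q_n\,\langle q_1,\ldots,q_n\rangle^{\str}_{g,r}$.

If $q_i>0$, the integrand is regular at $u_i=0$, and the sum of the residues at the points $a$ is the integral over a circle of radius greater than $1$. If $q_i<0$, the integrand is regular at $u_i=\infty$, and the sum is minus the integral over a circle of radius less than $1$. These signs change $\prod_iq_i$ into $\prod_i|q_i|$.
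\end{proof}

\subsection{Fermionic Amplitudes}

\subsubsection{The $x$--$y$ swap formula}

Introduce formal variables $s_i$ and put $u_i^\pm=e^{\pm s_i\hbar\partial_{y_i}/2}u_i$. Thus $y(u_i^\pm)=y(u_i)\pm s_i\hbar/2$. Define
\[
\mathcal W_n=(-1)^{n-1}\prod_{i=1}^n\Big(e^{s_i(\cS(s_i\hbar\partial_{y_i})-1)x_i}\sqrt{du_i^+\,du_i^-}\Big)\sum_\sigma\prod_{i=1}^n\frac1{u_i^+-u^-_{\sigma(i)}},
\]
where $\sigma$ runs over the $n$-cycles of $\{1,\ldots,n\}$.

\begin{theorem}[\cite{ABDKS1}, \cite{ABDKS2}]\label{theorem-swap}
Let $x$ and $y$ be nonconstant rational functions on $\mathbb P^1$, with $\omega_{0,2}$ as in \eqref{curve}. Suppose that at every point the pair $(\ord dx+1,\ \ord dy+1)$ equals $(1,1)$, equals $(2,1)$, or has sum at most zero. Let $\omega_{g,n}$ be defined by the recursion at the points of type $(2,1)$. For $\chi>0$,
\begin{equation}\label{swap}
\omega_{g,n}=\sum_{l_1,\ldots,l_n\ge0}\ \prod_{i=1}^n\Big(-d_i\circ\frac1{dx_i}\Big)^{l_i}\,[\hbar^\chi s_1^{l_1}\cdots s_n^{l_n}]\,\mathcal W_n .
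\end{equation}
\end{theorem}

This is the $x$--$y$ duality of \cite{ABDKS2} in the case where the dual recursion has no key points, so that the stable dual differentials vanish. The Cauchy determinant puts it in the form of a sum over cycles; see also \cite{Hock}. For the curve \eqref{curve}, the pair is $(-R,R\beta)$ at $u=0$ and $(-R,-R\beta)$ at $u=\infty$. The theorem applies because $\beta\le1$.

Put $w^\pm=(u^\pm)^R$, and define $\bar u$, $\bar w=\bar u^R$ and $t$ by $u^\pm=\bar u\,e^{\pm t/(2R)}$. The relation $y(u^\pm)=y\pm s\hbar/2$ gives
\begin{equation}\label{change}
w^\beta=\bar w^\beta\cosh\frac{\beta t}2,\qquad s\hbar=\bar w^\beta\,t\,\cS(\beta t)=\frac2\beta\,w^\beta\tanh\frac{\beta t}2 .
\end{equation}
Thus $t$ and $\bar w/w$ are power series in $s\hbar w^{-\beta}$. Since $dy=R\,w^\beta du/u$ is unchanged by the shifts,
\[
\sqrt{du^+du^-}=\bar u\,\cosh\frac{\beta t}2\;\frac{du}u .
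\]

\begin{lemma}\label{lemma-modes}
In the region $|\bar u_1|>\cdots>|\bar u_n|$, and order by order in $t$,
\begin{equation}\label{modes}
C_n:=(-1)^{n-1}\sum_\sigma\prod_{i=1}^n\frac{\bar u_i}{u_i^+-u^-_{\sigma(i)}}=R\sum_\lambda\frac{G(\lambda;t)}{\cS\big((t_1+\cdots+t_n)/R\big)}\prod_{i=1}^n\bar w_i^{\lambda_i},
\end{equation}
where $\lambda$ runs over the vectors in $\Lambda_r^n$ with sum zero. Moreover, $G(\lambda;t)=0$ unless
\begin{equation}\label{energy}
\lambda_1+\cdots+\lambda_l<0\qquad\text{for all }1\le l<n .
\end{equation}
\end{lemma}

\begin{proof}
For $n=1$, both sides of \eqref{modes} equal $1/(2\sinh(t/2R))$. Let $n\ge2$. With $\nu$ running over $R^{-1}(\mathbb Z+\frac12)$, we have
\[
\frac{\sqrt{uu'}}{u-u'}=\begin{cases}\ \ \sum_{\nu<0}(w/w')^\nu&\text{if }|u|>|u'|,\\ -\sum_{\nu>0}(w/w')^\nu&\text{if }|u|<|u'|.\end{cases}
\]
Describe $\sigma$ by the permutation $\pi$ with $\pi_1=1$ and $\sigma(\pi_{k+1})=\pi_k$. Expand the factor with $(u,u')=(u^+_{\pi_{k+1}},u^-_{\pi_k})$ using a summation index $\nu_k$, and put $\nu_0=\nu_n$. Then $\nu_k$ has the sign of $\pi_{k+1}-\pi_k$, and the total sign is $(-1)^{\des(\pi)-1}$. The variable with index $\pi_k$ occurs through
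\[
(w^+)^{\nu_{k-1}}(w^-)^{-\nu_k}=\bar w^{\nu_{k-1}-\nu_k}\,e^{t(\nu_{k-1}+\nu_k)/2}.
\]
So the coefficient of $\prod_i\bar w_i^{\lambda_i}$ is $G(\lambda;t)$ with each integral replaced by the sum over $I_\pi\cap R^{-1}(\mathbb Z+\frac12)$. The summand is a constant multiple of $e^{\nu(t_1+\cdots+t_n)}$, and the endpoints of $I_\pi$ lie in $R^{-1}\mathbb Z$. The sum is therefore $R/\cS\big((t_1+\cdots+t_n)/R\big)$ times the integral. This proves \eqref{modes}.

If $\nu\in I_\pi$, then
\[
\lambda_1+\cdots+\lambda_l=\sum_{k:\ \pi_{k+1}\le l<\pi_k}\nu_k\ -\sum_{k:\ \pi_k\le l<\pi_{k+1}}\nu_k .
\]
The $\nu_k$ in the first sum are negative and those in the second are positive. Both sums are nonempty for $1\le l<n$, which gives \eqref{energy}.
\end{proof}

\subsubsection{Contributions of the legs}

For $\varphi\in t^{-1}\mathbb C[[t]]$, put
\[
H(\lambda,\varphi)=e^{s(\cS(s\hbar\partial_y)-1)x}\;\bar w^\lambda\,\varphi(t)\,\cosh\frac{\beta t}2 .
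\]
For $q\neq 0$ and $j\ge0$, define
\[
M^j_q(\lambda,\varphi)=\sum_{l\ge0}\oint\big(\partial_x^lw^q\big)\,[\hbar^js^l]H(\lambda,\varphi)\,\frac{du}u ,
\]
where the circle has radius greater than $1$ if $q>0$ and less than $1$ if $q<0$. This is a linear functional of $\varphi$ modulo $t^{j+1}$.

Substitute \eqref{swap} into $\mathcal I$ and integrate by parts in each variable. The contours avoid the diagonals, and at each order in $\hbar$ the expansion \eqref{modes} converges uniformly on them. We obtain
\begin{equation}\label{sum-legs}
\mathcal I=R\sum_\lambda\ \sum_{j_1+\cdots+j_n=\chi}\Big(\bigotimes_{i=1}^nM^{j_i}_{q_i}(\lambda_i,\,\cdot\,)\Big)\left(\frac{G(\lambda;t)}{\cS\big((t_1+\cdots+t_n)/R\big)}\right),
\end{equation}
where the $i$-th functional acts on the variable $t_i$.

\begin{lemma}\label{lemma-selection}
The number $M^j_q(\lambda,\varphi)$ vanishes unless, for some integer $N\ge0$,
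\[
\lambda=\begin{cases}-q+(1+\beta)j+2N&\text{if }q>0,\\ -q-\delta j-2N&\text{if }q<0.\end{cases}
\]
If $q<0$ and $N=0$, it is unchanged when $x$ is replaced by $w^{-1}$.
\end{lemma}

\begin{proof}
Let $\varepsilon$ be the sign of $q$, so that $x=w^\varepsilon(1+w^{-2\varepsilon})$ and $|w^{-2\varepsilon}|<1$ on the contour. We have $\partial_y=w^{-\beta}\,w\partial_w$. Hence each power of $\hbar$ in $H$ comes with a factor $sw^{-\beta}$, and each further power of $s$ comes with a factor $w$ or $w^{-1}$ from $x$. It follows that $[\hbar^j]H$ is a polynomial in $s$ divisible by $s^j$, and that
\begin{equation}\label{homogeneity}
[\hbar^js^l]H(\lambda,\varphi)\in w^{\lambda-\beta j+\varepsilon(l-j)}\,\mathbb C[w^{-2\varepsilon}].
\end{equation}
Also $\partial_x^lw^q\in w^{q-\varepsilon l}\,\mathbb C[[w^{-2\varepsilon}]]$. The product can have a nonzero constant term only if $q+\lambda-(\beta+\varepsilon)j=2\varepsilon N$ with $N\in\mathbb Z_{\ge0}$. If $N=0$, the constant term involves only the leading coefficients of the two series, and these depend only on the leading term $w^\varepsilon$ of $x$.
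\end{proof}

The next identity is formal and holds for every $\beta\in(0,1]$, with $t$ and $\bar w$ defined by \eqref{change}.

\begin{lemma}\label{lemma-leg}
Let $x=w^{-1}$. For all $\alpha\in\mathbb R$, $j\ge0$ and $\varphi\in t^{-1}\mathbb C[[t]]$,
\begin{equation}\label{leg}
\sum_{l\ge0}(\alpha)_l\,x^{\alpha-l}\,[\hbar^js^l]H(\alpha-\delta j,\varphi)=(\alpha)_j\,[t^j]\left(\frac{\cS(\delta t)^{\alpha-j}}{\cS(\beta t)^{\alpha+1}}\,\varphi(t)\right).
\end{equation}
\end{lemma}

\begin{proof}
By the degree count in Lemma \ref{lemma-selection}, the left-hand side does not depend on $w$. Both sides are polynomials in $\alpha$, so we may assume that $\alpha$ is an integer with $\alpha\ge j$. The left-hand side is then $\alpha!\,[\hbar^js^\alpha]\big(e^{sx}H\big)$.

Put $\eta=s\hbar$. We have $s\,\cS(s\hbar\partial_y)x=T/\hbar$, where
\[
T=\int_{y-\eta/2}^{y+\eta/2}x\,dy=\int_{w^-}^{w^+}w^{-\delta}\,\frac{dw}w=\bar w^{-\delta}\,t\,\cS(\delta t).
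\]
At fixed $w$, the quantities $T$, $\bar w$ and $t$ are series in $\eta$ alone. The coefficient of $\hbar^js^\alpha$ therefore comes from the term $(T/\hbar)^{\alpha-j}/(\alpha-j)!$ of $e^{T/\hbar}$, and the left-hand side of \eqref{leg} equals
\[
(\alpha)_j\,\Res_{\eta=0}\ T^{\alpha-j}\,\eta^{-\alpha}\,\bar w^{\alpha-\delta j}\,\varphi(t)\,\cosh\frac{\beta t}2\;\frac{d\eta}\eta .
\]
By \eqref{change},
\[
T^{\alpha-j}\,\eta^{-\alpha}\,\bar w^{\alpha-\delta j}=\frac{\cS(\delta t)^{\alpha-j}}{t^j\,\cS(\beta t)^\alpha},\qquad \cosh\frac{\beta t}2\;\frac{d\eta}\eta=\frac{dt}{t\,\cS(\beta t)} .
\]
Taking the residue in the variable $t$ gives the right-hand side.
\end{proof}

\subsection{Proof of Theorem \ref{main-theorem}}

By Proposition \ref{prop-reduction}, we may take $r$ even. Consider a nonzero term of \eqref{sum-legs}, and let $N_i\ge0$ be the integers given by Lemma \ref{lemma-selection}.

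Suppose that $m\ge1$. Since $m<n$, inequality \eqref{energy} with $l=m$ and condition \eqref{zone} give
\[
\sum_{i\le m}\big((1+\beta)j_i+2N_i\big)<q_1+\cdots+q_m\le1+\beta\le2 .
\]
Hence $j_i=N_i=0$ and $\lambda_i=-q_i$ for all $i\le m$.

For any $m\ge0$, condition \eqref{conservation} now gives
\[
0=\sum_{i=1}^n\lambda_i=-\sum_{i=1}^nq_i-\delta\chi-2\sum_{i>m}N_i=-2\sum_{i>m}N_i .
\]
So all $N_i$ vanish and $\lambda=-q-\delta j$. The functionals in \eqref{sum-legs} are as follows.

\begin{itemize}
\item For $i\le m$, we have $M^0_{q_i}(-q_i,\varphi)=\varphi(0)$.
\item For $i>m$, Lemma \ref{lemma-selection} allows us to take $x=w^{-1}$. Then $w^{q_i}=x^{\alpha_i}$, and $M^{j_i}_{q_i}(\lambda_i,\varphi)$ is given by \eqref{leg} with $\alpha=\alpha_i$ and $j=j_i$.
\end{itemize}

Comparing with \eqref{def-fermion}, we find $\mathcal I=R\,\langle q_1,\ldots,q_n\rangle^{\fer}_{g,r}$. Together with Proposition \ref{prop-string} and $r=2R$, this proves \eqref{main-identity}. \qed

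\section{Free Energy}\label{sec-free}

In this section $\beta=1$ and $r=2R$ is even. We first compute two one-point amplitudes that are not covered by Theorem \ref{main-theorem}.

\begin{lemma}\label{lemma-one-point}
For $g\ge2$,
\[
\langle2\rangle^{\str}_{g,r}=0,\qquad \langle0\rangle^{\str}_{g,r}=2^{2g-2}(2g-2)!\;[t^{2g}]\,\frac1{\cS(t)\,\cS(t/R)} .
\]
\end{lemma}

\begin{proof}
Here $\chi=2g-1\ge3$, and only $\lambda=0$ occurs in \eqref{sum-legs}. For $q=2$, Lemma \ref{lemma-selection} would require $0=-2+2\chi+2N$, which is impossible. So $\mathcal I=0$, and the first formula follows from Proposition \ref{prop-string}.

For the second formula, apply Theorem \ref{theorem-graph} to the local function $f=\zeta=R\log(u/a)$, whose leg factor is $1$. The proof of Proposition \ref{prop-string} gives
\[
2^{-\chi}\,r\,\langle0\rangle^{\str}_{g,r}=\sum_a\Res_{u=a}\zeta\,\omega_{g,1}.
\]
Put $\varphi=R/(t\,\cS(t/R))$, so that $\mathcal W_1=H(0,\varphi)\,du/u$. Let $W_l=[\hbar^\chi s^l]\mathcal W_1$. Since $W_0=0$, formula \eqref{swap} says that $\omega_{g,1}=d\Phi$ for the rational function
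\[
\Phi=-\sum_{l\ge1}(-\partial_x)^{l-1}\frac{W_l}{dx}.
\]
Its poles lie at the points $a$. Integration by parts and the residue theorem give
\[
\sum_a\Res_{u=a}\zeta\,d\Phi=-R\sum_a\Res_{u=a}\Phi\,\frac{du}u=R\,\big(\Phi(0)-\Phi(\infty)\big).
\]

By \eqref{homogeneity}, $\Phi=O(w^{-2\chi})$ at infinity, so $\Phi(\infty)=0$. By the same degree count, $\Phi(0)$ can be computed with $x=w^{-1}$. In that case $W_l=c_l\,x^l\,du/u$ for constants $c_l$, and $dx=-Rx\,du/u$. Therefore
\[
R\,\Phi(0)=\sum_{l\ge1}(-1)^{l-1}(l-1)!\,c_l .
\]
For $l\ge1$, the polynomial $(\alpha)_l$ vanishes at $\alpha=0$ with derivative $(-1)^{l-1}(l-1)!$. So $R\,\Phi(0)$ is the derivative at $\alpha=0$ of the left-hand side of \eqref{leg} with $j=\chi$. The derivative of the right-hand side is
\[
(\chi-1)!\,[t^\chi]\,\frac{\varphi(t)}{\cS(t)}=R\,(2g-2)!\,[t^{2g}]\,\frac1{\cS(t)\,\cS(t/R)} .
\]
Dividing by $2^{-\chi}r$ gives the claim.
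\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-free}]
By Proposition \ref{prop-reduction}, we may take $r$ even. The amplitudes $\langle2\rangle^{\str}_{g,r}$ and $\langle0\rangle^{\str}_{g,r}$ involve the same weightings. Their difference is the graph sum with leg factor
\[
e^{2\psi}-1=2\psi\,e^\psi\,\cS(2\psi).
\]
A graph whose leg lies on a trivalent vertex of genus zero contributes nothing. Every other graph is obtained by adding the leg to a vertex $v$ of a stable graph without legs.

Let $p$ be the map that forgets this leg. Since $\kappa_j=p^*\kappa_j+\psi^j$, we have $V\cdot e^\psi\cS(2\psi)=p^*V$. The class $\psi$ annihilates $\psi_h-p^*\psi_h$ for the other half-edges $h$ at $v$, and $p_*\psi=\chi(v)$. Summing over $v$, we get
\[
\langle2\rangle^{\str}_{g,r}-\langle0\rangle^{\str}_{g,r}=2(2g-2)\,\langle\ \rangle^{\str}_{g,r}.
\]
Now apply Lemma \ref{lemma-one-point}.
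\end{proof}

\section{Closed Formulas}\label{sec-clos}

\subsection{Powers of the Operator $X$}\label{sec-operators}

We prove \eqref{power}. Identify $w^\nu$ with the half-density $w^\nu(dw/w)^{1/2}$, and put $x=w^{-1}$. The Lie derivative along $\partial_y$ is $Lw^\nu=(\nu-\beta/2)w^{\nu-\beta}$, so $X=x+\hbar L$. If $F$ is a primitive of $x\,dy$, then $X=e^{-F/\hbar}\,\hbar L\,e^{F/\hbar}$. Hence
\[
e^{sX}=e^{s\hbar L/2}\;e^{s\,\cS(s\hbar\partial_y)x}\;e^{s\hbar L/2}.
\]
The operator $L$ is skew for the pairing given by the constant term of a product. So the coefficient of $w^{\nu-\lambda}$ in $e^{sX}w^\nu$ is the constant term of
\[
e^{s\,\cS(s\hbar\partial_y)x}\,\big(e^{s\hbar L/2}w^\nu\big)\big(e^{-s\hbar L/2}w^{\lambda-\nu}\big)=e^{sx}\,H\big(\lambda,\,e^{t(\nu-\lambda/2)}\big).
\]
In $[\hbar^j]X^\alpha w^\nu$ only $\lambda=\alpha-\delta j$ occurs. Applying $\alpha!\,[\hbar^js^\alpha]$ and Lemma \ref{lemma-leg} gives \eqref{power}.

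\subsection{Proof of Corollary \ref{cor-product}}

Suppose that $t_1=0$, so that $u_1^\pm=\bar u_1$. Inserting the index $1$ between $i$ and $\sigma(i)$ in a cycle $\sigma$ on $\{2,\ldots,n\}$ multiplies the corresponding term of $C_{n-1}$ by
\[
\frac{\bar u_1}{\bar u_1-u_i^+}-\frac{\bar u_1}{\bar u_1-u^-_{\sigma(i)}} .
\]
Summing over $i$, we obtain
\[
C_n=C_{n-1}\sum_{i\ge2}\Big(\frac{\bar u_1}{\bar u_1-u_i^+}-\frac{\bar u_1}{\bar u_1-u_i^-}\Big)=C_{n-1}\sum_{i\ge2}\ \sum_{0<q\in\Lambda_r}q\,t_i\,\cS(qt_i)\Big(\frac{\bar w_i}{\bar w_1}\Big)^q .
\]
Set $t_1=\cdots=t_{n-1}=0$ and iterate. Lemma \ref{lemma-modes} then gives
\[
G\Big(-q_1,\ldots,-q_{n-1},\sum_{i<n}q_i;\ 0,\ldots,0,t\Big)=t^{n-2}\prod_{i<n}q_i\,\cS(q_it).
\]
As $r$ is an arbitrary even integer, this holds for all positive rational $q_i$, and by continuity for all positive $q_i$. The sum \eqref{def-fermion} has the single term $j_n=\chi$. Substituting it into Theorem \ref{main-theorem} and dividing by $\alpha\,q_1\cdots q_{n-1}$ proves the corollary. \qed

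\subsection{Application: Double Hurwitz Numbers as Constant Terms}

We prove Corollary \ref{cor-hurwitz}. Order $A$ so that $A_1,\ldots,A_m$ are its positive entries. For $\lambda\in\mathbb Z^n$, Lemma \ref{lemma-modes} with $R=1$ and Wick's theorem identify $G(\lambda;z)/\cS(z_1+\cdots+z_n)$ with the connected correlator
\[
\langle\mathcal E_{\lambda_n}(z_n)\cdots\mathcal E_{\lambda_1}(z_1)\rangle^\circ
\]
of the operators of Okounkov--Pandharipande \cite{OP}. The infinite wedge formula for double Hurwitz numbers \cite{Okounkov}, \cite{Johnson} therefore reads
\begin{equation}\label{hurwitz}
\frac{H_g(A)}{\chi!}=\frac1{|A_1\cdots A_n|}\sum_j\ \prod_{i>m}|A_i|^{j_i}\;[z_1^{j_1}\cdots z_n^{j_n}]\,\frac{G(-A;z)}{\cS(z_1+\cdots+z_n)},
\end{equation}
with $j$ as in \eqref{def-fermion}.

Let $\beta=1$ and $q_i=A_i/R$. Condition \eqref{zone} becomes $r\ge d$. Substitute $t_i=Rz_i$ in \eqref{def-fermion} and use $G(\lambda/R;Rz)=G(\lambda;z)/R$. This gives
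\[
R^{2\chi+1}\langle q_1,\ldots,q_n\rangle^{\fer}_{g,r}=\sum_j\,[z_1^{j_1}\cdots z_n^{j_n}]\left(\frac{G(-A;z)}{\cS(z_1+\cdots+z_n)}\prod_{i>m}\frac{R^{j_i}\,(|A_i|/R)_{j_i}}{\cS(Rz_i)^{|A_i|/R+1}}\right).
\]
Since $\log\cS(Rz)$ is divisible by $R^2$, the right-hand side is a polynomial in $R$. At $R=0$ the $i$-th factor of the product becomes $|A_i|^{j_i}$, so the constant term is the sum in \eqref{hurwitz}.

By Theorem \ref{main-theorem}, $R^{2\chi+1-n}\langle q_1,\ldots,q_n\rangle^{\str}_{g,r}$ is a polynomial in $R$ with constant term $2^{\chi-1}H_g(A)/\chi!$. Since $2\chi+1-n=4g-3+n$ and $r=2R$, the corollary follows. \qed

\end{document}
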